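\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{A short proof of the non-equilibrium fluctuations\\
for the stirring process with weak boundary dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stirring process on $\{-N,\dots,N\}$ with births and deaths in two
boundary windows of size $K$. Birmpa, Gon\c calves and Tsagkarogiannis showed that,
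starting from a slowly varying product measure, its density fluctuations converge to
an Ornstein--Uhlenbeck process with time-dependent Robin boundary conditions. Their
proof rests on sharp bounds for space and space--time $v$-functions of every degree,
established in a separate article. We give a self-contained proof without these
bounds. We factorize correlations only up to time $N^{-2/3}$, where two iterations of
Duhamel's formula suffice. The Markov property and a martingale-difference inequality
then give a quantitative Boltzmann--Gibbs principle on any bounded time interval.
\end{abstract}

\section{Introduction}

The hydrodynamic limit of an interacting particle system is a law of large numbers,
and it is natural to ask for the central limit theorem that accompanies it. The main
obstacle is the Boltzmann--Gibbs principle \cite{BR}, which replaces local observables
by linear functions of the density on the scale of the fluctuations. Out of
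equilibrium, this replacement is usually obtained from precise estimates on
correlations or on entropy. Here we treat a model for which a rough, short-time
estimate is enough.

\medskip
\noindent\textbf{The model.}
Neighbouring sites of $\{-N,\dots,N\}$ exchange their contents at rate $N^2/2$. At a
rate of order $N=\eps^{-1}$, particles are created in the last $K$ sites and destroyed
in the first $K$ sites. The model is due to De Masi, Presutti, Tsagkarogiannis and
Vares \cite{DPTV1}. For $K\ge2$ the boundary rates are nonlinear in the occupation
variables, so the equations for the moments do not close.

\medskip
\noindent\textbf{The hydrodynamic limit and its fluctuations.}
The density evolves by the heat equation with nonlinear Robin boundary conditions.
This was proved in \cite{DPTV1,DPTV2} by bounding truncated correlations, called
$v$-functions, and in \cite{EGN} by the entropy method. The fluctuations for $K=1$ were
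found by Franco, Gon\c calves and Neumann \cite{FGN}. The theorem for general $K$,
which we reprove, is due to Birmpa, Gon\c calves and Tsagkarogiannis \cite{BGT}. They
deduce it from their companion article \cite{BGT2}, which sharpens \cite{DPTV2} to
bounds of order $\eps^{1-2\zeta}$, $\eps$ or $\eps^{1+\zeta}$, according to the degree,
for $v$-functions at one and at two macroscopic times. For entropy methods in the
non-equilibrium fluctuations of other models, see \cite{CY,JM,LS}.

\medskip
\noindent\textbf{The strategy of the proof.}
Let $w_s$ be a centred boundary rate minus its linear approximation. We must show that
$\int w_s\,ds$ is $o(\sqrt\eps)$. We do so by conditioning on the configuration at time
$s-\tau$. Up to logarithms, the argument has three steps.
\begin{enumerate}
\item Started from any configuration, the law at time $\tau\le\eps^{2/3}$ is locally
Bernoulli up to an error $\eps/\sqrt\tau$. Each iteration of the moment hierarchy gains
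a factor $\sqrt\tau$, so two iterations are enough.
\item By the first step and Gronwall's inequality, the parameter of this Bernoulli law
fluctuates by at most $(\eps/\sqrt\tau)^{1/2}$. Since $w_s$ has no linear part,
$\E[w_s|\F_{s-\tau}]$ is at most of order $\eps/\sqrt\tau$.
\item Replacing a process by its conditional expectation at lag $\tau$ changes its
time integral by at most $\sqrt\tau$ times its size. We do this with
$\tau=\eps^{4/3}$ and then with $\tau=\eps^{2/3}$. The total is of order $\eps^{2/3}$.
\end{enumerate}
An energy estimate for the linearized equation then gives tightness and the Gaussian
limit. All $K\ge1$ are treated at once, and no estimate from \cite{BGT,BGT2,DPTV2} is
used. We do not recover the sharp correlation bounds of \cite{BGT2}.

\medskip
\noindent\textbf{The origin of the ideas.}
The moment equation in the first step, and the idea of restarting the process from an
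arbitrary configuration, belong to the $v$-function method \cite{DP,FPSV,DPTV2}. The
correlation inequality used there is Liggett's \cite[Chapter VIII]{Li}, and the
gradient bound is obtained as in \cite{DPTV1}. The third step is a martingale
approximation in the spirit of Gordin \cite{Go}. Replacements through successive
scales appear in \cite{GJ} and, out of equilibrium, in \cite{Ya}. The choice of test
functions and the outline of the final passage to the limit follow \cite{FGN,BGT}. Our
contribution is to combine the three steps so that the hierarchy is never analysed at
macroscopic times.

\medskip
\noindent\textbf{Further problems.}
Our estimates hold for more general single-site flip rates, see
Remark~\ref{rem:general}. This suggests trying the method on other boundary
mechanisms, such as those of \cite{LMS}. The fluctuations of the stationary state
would require bounds that are uniform in time, which we do not obtain.

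\section{Statement of results}

\subsection{The model}

Fix an integer $K\ge1$ and numbers $j,T>0$. Let $\eps=1/N$,
$\Lambda_N=\{-N,\dots,N\}$, $I_+=\{N-K+1,\dots,N\}$, $I_-=-I_+$ and $I=I_+\cup I_-$.
Throughout, $N$ is large, and $\lesssim$ and $O(\cdot)$ hide constants that depend only
on $K,j,T$, unless a subscript indicates otherwise. For
$\eta\in\{0,1\}^{\Lambda_N}$ put
\[
b_y(\eta)=\frac j2\,(1-\eta(y))\prod_{z>y}\eta(z)\quad(y\in I_+),\qquad
b_y(\eta)=-\frac j2\,\eta(y)\prod_{z<y}(1-\eta(z))\quad(y\in I_-),
\]
and $b_y=0$ for $y\notin I$. The process $(\eta_t)_{t\ge0}$ has generator
\[
L_\eps f(\eta)=\frac{1}{2\eps^2}\sum_{x=-N}^{N-1}\big[f(\eta^{(x,x+1)})-f(\eta)\big]
+\frac1\eps\sum_{y\in I}|b_y(\eta)|\,\big[f(\eta^{(y)})-f(\eta)\big],
\]
where $\eta^{(x,x+1)}$ is $\eta$ with the values at $x$ and $x+1$ exchanged, and
$\eta^{(y)}$ is $\eta$ with the value at $y$ flipped. Thus
\begin{equation}\label{eq:Leta}
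L_\eps\eta(x)=\tfrac12\Delta_\eps\eta(x)+\eps^{-1}b_x(\eta),\qquad
\Delta_\eps h(x):=\eps^{-2}\sum_{z\in\Lambda_N,\ |z-x|=1}\big(h(z)-h(x)\big).
\end{equation}

\noindent\textbf{Assumption 1.} The law of $\eta_0$ is a product measure with
$\E\eta_0(x)=u_0(\eps x)$, where $u_0:[-1,1]\to[0,1]$ is continuous.

\medskip
This includes the smooth profiles of \cite{BGT}. We write $\|\cdot\|_2$ and
$\|\cdot\|_4$ for the $L^2$ and $L^4$ norms of random variables, and $\E_\eta$ for the
expectation when the process starts from the configuration $\eta$. We set
\[
\rho^\eps_t(x)=\E\eta_t(x),\qquad \bar\eta_t(x)=\eta_t(x)-\rho^\eps_t(x),\qquad
\bar f(t)=f(\eta_t)-\E f(\eta_t).
\]

\subsection{Hydrodynamic limit}

Let $\widetilde D_+(\alpha)=j(1-\alpha^K)$ and
$\widetilde D_-(\alpha)=j(1-(1-\alpha)^K)$. The hydrodynamic equation is
\[
\partial_t\rho=\tfrac12\partial_u^2\rho,\qquad
\partial_u\rho(\pm1,t)=\widetilde D_\pm(\rho(\pm1,t)),\qquad \rho(\cdot,0)=u_0 .
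\]
If $P_t$ is the Neumann heat semigroup of $\frac12\partial_u^2$ on $[-1,1]$, its mild
form is
\begin{equation}\label{eq:mild}
\rho(u,t)=P_tu_0(u)+\sum_\pm\pm\frac12\int_0^tP_{t-s}(u,\pm1)\,
\widetilde D_\pm(\rho(\pm1,s))\,ds .
\end{equation}
By \cite[Theorem 1]{DPTV1}, this equation has a unique solution with values in
$[0,1]$. The convergence of $\rho^\eps_t$ to $\rho(\cdot,t)$ will come out of our
estimates, see Corollary~\ref{cor:hydro}.

\subsection{Fluctuations}

\subsubsection{Test functions}

Let $\mathbb S=C^\infty([-1,1])$, a nuclear Fr\'echet space, and let $\mathbb S'$ be its
dual. We denote by $\mathbb D_s$ the set of $H\in\mathbb S$ such that
\[
\partial_uH(\pm1)=\widetilde D_\pm'(\rho(\pm1,s))\,H(\pm1).
\]
For $H\in\mathbb S$ and $0\le s\le t\le T$, let $H_s=T_{t,s}H$ be the solution of
\begin{equation}\label{eq:backward}
\partial_sH_s+\tfrac12\partial_u^2H_s=0\quad\text{and}\quad H_s\in\mathbb D_s
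\qquad(0<s<t),\qquad H_t=H .
\end{equation}
It is continuous on $[0,t]\times[-1,1]$ and smooth on $(0,t)\times[-1,1]$. These
classical facts are recalled in Appendix~\ref{ap:pde}. With
$\chi(\alpha)=\alpha(1-\alpha)$, put
\[
\langle H,G\rangle_{L^2(\rho_s)}=\int_{-1}^1\chi(\rho(u,s))\,\partial_uH\,\partial_uG\,du
+\frac12\sum_\pm\widetilde D_\pm(\rho(\pm1,s))\,H(\pm1)G(\pm1).
\]

\subsubsection{The fluctuation field}

The density fluctuation field is
\[
Y^\eps_t(H)=\sqrt\eps\sum_{x\in\Lambda_N}H(\eps x)\,\bar\eta_t(x).
\]
For an $\mathbb S'$-valued path $Y$ and $H\in C^1([t_0,t_1],\mathbb S)$, write
\[
\mathcal M_{t_0,t_1}(H,Y)=Y_{t_1}(H_{t_1})-Y_{t_0}(H_{t_0})
-\int_{t_0}^{t_1}Y_s\big(\partial_sH_s+\tfrac12\partial_u^2H_s\big)\,ds .
\]

\begin{definition}\label{def:OU}
A process $Y$ with paths in $\mathcal C([0,T],\mathbb S')$ solves the
Ornstein--Uhlenbeck equation if $Y_0$ is a centred Gaussian field and, whenever
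$H\in C^1([0,T],\mathbb S)$ and $H_s\in\mathbb D_s$ for $0<s<T$, the processes
\[
\mathcal M_{0,t}(H,Y)\qquad\text{and}\qquad
\mathcal M_{0,t}(H,Y)^2-\int_0^t\|H_s\|^2_{L^2(\rho_s)}\,ds
\]
are martingales for the filtration generated by $Y$.
\end{definition}

\begin{theorem}[Non-equilibrium fluctuations, \cite{BGT}]\label{thm:main}
Under Assumption~1, $Y^\eps$ converges in law in $\mathcal D([0,T],\mathbb S')$, as
$\eps\to0$, to a solution $Y$ of the Ornstein--Uhlenbeck equation. The process $Y$ is
centred Gaussian and, for $0\le s\le t\le T$ and $H,G\in\mathbb S$,
\begin{equation}\label{eq:cov}
\E[Y_t(H)Y_s(G)]=\int_{-1}^1\chi(u_0)\,T_{t,0}H\;T_{s,0}G\,du
+\int_0^s\langle T_{t,r}H,T_{s,r}G\rangle_{L^2(\rho_r)}\,dr .
\end{equation}
\end{theorem}

We identify the law of the limit directly, so uniqueness for the martingale problem is
not needed.

\subsection{Estimates on local functions}

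We call a function $f$ of the configuration \emph{local at $x$} if $|f|\le1+j$ and $f$
depends only on the sites within distance $K$ of $x$. We let $\hat f(\alpha)$ be its
mean under the Bernoulli product measure of density $\alpha$. This is a polynomial
whose degree and coefficients are $O(1)$. For example, $b_y$ is local at $y$, and
\[
B_\pm:=\sum_{y\in I_\pm}b_y\quad\text{is local at }\pm N,\qquad
\hat B_\pm=\pm\tfrac12\widetilde D_\pm .
\]
Set
\[
\delta(t)=\frac{\eps\log N}{\sqrt t}.
\]

\begin{proposition}[Short-time factorization]\label{prop:fact}
If $f$ is local at $x$, then for every configuration $\eta$ and every
$0<t\le\eps^{2/3}$,
\[
\big|\E_\eta f(\eta_t)-\hat f\big(\E_\eta\eta_t(x)\big)\big|\lesssim\delta(t).
\]
\end{proposition}

\begin{theorem}[Boltzmann--Gibbs principle]\label{thm:BG}
Let $f$ be local at $x$, and let
\[
w^{f,x}_s=\bar f(s)-\hat f'(\rho^\eps_s(x))\,\bar\eta_s(x).
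\]
For every bounded measurable $a:[0,T]\to\mathbb R$,
\begin{equation}\label{eq:BG}
\Big\|\int_0^Ta(s)\,w^{f,x}_s\,ds\Big\|_2\lesssim
\eps^{2/3}\log N\,\Big(\int_0^Ta(s)^2ds\Big)^{1/2}.
\end{equation}
Moreover, for $\eps^{2/3}\le s\le T$,
\begin{equation}\label{eq:mean}
\big|\E f(\eta_s)-\hat f(\rho^\eps_s(x))\big|\lesssim\eps^{2/3}\log N .
\end{equation}
\end{theorem}

\begin{remark}\label{rem:general}
The proofs of these two results apply without change to any product initial measure.
They also apply to any bounded flip rates $c_y\ge0$, $y\in I_\pm$, that depend only on
the sites of $I_\pm$, with $b_y=(1-2\eta(y))c_y$. The constants then depend on the bound
for the rates.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Auxiliary martingales}\label{sec:mart}

Let $p_t(x,y)$ be the symmetric kernel of $e^{t\Delta_\eps/2}$, and let
$\kappa(t)=\eps/(\eps+\sqrt t)$. Appendix~\ref{ap:kernel} recalls the standard bounds,
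valid for $0<t\le T$,
\begin{equation}\label{eq:kernel}
p_t(x,y)+\sum_z|p_t(x+1,z)-p_t(x,z)|\lesssim\kappa(t),\qquad
|p_t(x+1,y)-p_t(x,y)|\lesssim\kappa(t)^2 .
\end{equation}
We also use
\begin{equation}\label{eq:kappa}
\frac{\kappa(t)}\eps\le\frac1{\sqrt t},\qquad
\frac1{\eps^2}\int_0^T\kappa(s)^2ds\lesssim\log N,\qquad
\frac1{\eps^2}\int_0^t\kappa(t-s)\kappa(s)^2ds\lesssim\delta(t),
\end{equation}
where the last bound follows by splitting the integral at $t/2$. By \eqref{eq:Leta}, for
any initial law,
\begin{equation}\label{eq:duhamel}
\E\eta_t(x)=\sum_yp_t(x,y)\,\E\eta_0(y)
+\frac1\eps\int_0^t\sum_{y\in I}p_{t-s}(x,y)\,\E b_y(\eta_s)\,ds .
\end{equation}

We identify a function $H$ on $[-1,1]$ with $x\mapsto H(\eps x)$, so that $Y^\eps_t$
acts on all $h:\Lambda_N\to\mathbb R$. Put $\nabla_\eps h(x)=(h(x+1)-h(x))/\eps$ and
\[
|h|^2=\eps\sum_xh(x)^2,\qquad
\mathcal E(h)=\eps\sum_{x<N}(\nabla_\eps h(x))^2=-\eps\sum_xh(x)\Delta_\eps h(x).
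\]
For a deterministic, bounded and measurable $h_s(x)$, consider the martingale
\[
M^\eps_t(h)=\sqrt\eps\sum_x\int_0^th_s(x)\,\big(d\eta_s(x)-L_\eps\eta_s(x)\,ds\big).
\]
Its jumps are at most $2\sqrt\eps\sup_{s\le t}\|h_s\|_\infty$, and
\begin{equation}\label{eq:bracket}
\langle M^\eps(h)\rangle_t=\int_0^t\Big\{\frac\eps2\sum_{x<N}(\nabla_\eps h_s(x))^2
(\eta_s(x+1)-\eta_s(x))^2+\sum_{y\in I}h_s(y)^2|b_y(\eta_s)|\Big\}\,ds .
\end{equation}
If $h$ is absolutely continuous in time, \eqref{eq:Leta} gives Dynkin's formula
\begin{equation}\label{eq:dynkin}
Y^\eps_t(h_t)=Y^\eps_0(h_0)+M^\eps_t(h)+\int_0^t\Big\{
Y^\eps_s\big(\partial_sh_s+\tfrac12\Delta_\eps h_s\big)
+\frac1{\sqrt\eps}\sum_{y\in I}h_s(y)\,\bar b_y(s)\Big\}\,ds .
\end{equation}

We recall two forms of Burkholder's inequality \cite{Bu}. Martingale differences $D_k$
satisfy $\|\sum D_k\|_p^2\lesssim\sum\|D_k\|_p^2$ for $p=2,4$. A martingale with
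$M_0=0$, jumps at most $J$ and $\langle M\rangle_t\le\sigma^2$ satisfies
$\|M_t\|_4\lesssim\sigma+J$. Define
\[
Q_t(h)=|h_0|^2+\int_0^t\big(\mathcal E(h_s)+\|h_s\|_\infty^2\big)\,ds .
\]
Then \eqref{eq:bracket} and the independence at time $0$ yield
\begin{align}
\|Y^\eps_0(h_0)\|_2^2+\|M^\eps_t(h)\|_2^2&\lesssim Q_t(h),\label{eq:L2}\\
\|Y^\eps_0(h_0)\|_4^2+\|M^\eps_t(h)\|_4^2&\lesssim Q_t(h)
+\eps\sup_{s\le t}\|h_s\|_\infty^2 .\label{eq:L4}
\end{align}

Finally, let $H\in C^1([t_0,t_1],\mathbb S)$, extended by zero to other times. Taylor's
formula gives $\Delta_\eps H_s(x)=\partial_u^2H_s(\eps x)+O_H(\eps)$ for $|x|<N$, and
$\Delta_\eps H_s(\pm N)=\mp\eps^{-1}\partial_uH_s(\pm1)+O_H(1)$. So \eqref{eq:dynkin}
becomes
\begin{equation}\label{eq:dynkin2}
\begin{split}
\mathcal M_{t_0,t_1}(H,Y^\eps)={}&M^\eps_{t_1}(H)-M^\eps_{t_0}(H)
+O_H\big(\sqrt\eps\,(t_1-t_0)\big)\\
&+\sum_\pm\frac1{\sqrt\eps}\int_{t_0}^{t_1}\Big\{H_s(\pm1)\bar B_\pm(s)
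\mp\tfrac12\partial_uH_s(\pm1)\,\bar\eta_s(\pm N)\Big\}\,ds .
\end{split}
\end{equation}

\subsection{Short-time factorization}

\begin{proof}[Proof of Proposition \ref{prop:fact}]
Fix $\eta$ and let $q_t(x)=\E_\eta\eta_t(x)$. All times in this proof are at most
$\eps^{2/3}$. By \eqref{eq:kernel}--\eqref{eq:duhamel},
\begin{equation}\label{eq:grad}
|q_t(z+1)-q_t(z)|\lesssim\kappa(t)+\eps\log N\lesssim\kappa(t).
\end{equation}
For $A\subset\Lambda_N$ write $\eta(A)=\prod_{z\in A}\eta(z)$ and
$q_t(A)=\prod_{z\in A}q_t(z)$, and set
\[
v_t(A)=\E_\eta\eta_t(A)-q_t(A),\qquad V_k(t)=\max_{|A|\le k}|v_t(A)|\le1 .
\]
The function $f$ is a linear combination, with bounded coefficients, of monomials
$\eta(A)$ with $A\subset[x-K,x+K]$. For these sets
$|q_t(A)-q_t(x)^{|A|}|\lesssim\kappa(t)$ by \eqref{eq:grad}. It therefore suffices to
prove that $V_k(t)\lesssim_k\delta(t)$ for every $k$.

Let $(A_t)$ be the set of occupied sites in the stirring process without boundary
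dynamics. Denote its generator by $\mathcal L$, and its law and expectation from
$A_0=A$ by $\mathbf P_A$ and $\mathbf E_A$. With $\mathcal L$ acting on the variable
$A$, we have
\begin{align*}
L_\eps\eta(A)&=\mathcal L\eta(A)
+\frac1\eps\sum_{y\in A\cap I}b_y(\eta)\,\eta(A\setminus y),\\
\partial_tq_t(A)&=\mathcal Lq_t(A)+S_t(A)
+\frac1\eps\sum_{y\in A\cap I}\E_\eta[b_y(\eta_t)]\,q_t(A\setminus y).
\end{align*}
Here $S_t$ collects the terms of $\Delta_\eps q_t$ from bonds with both ends in $A$:
\[
S_t(A)=\frac1{2\eps^2}\sum_{\{z,z+1\}\subset A}\big(q_t(z+1)-q_t(z)\big)^2\,
q_t(A\setminus\{z,z+1\})\ \ge0 .
\]
Since $v_0=0$, Duhamel's formula gives
\begin{equation}\label{eq:v}
v_t(A)=\int_0^t\mathbf E_A\big[-S_s(A_{t-s})+\eps^{-1}R_s(A_{t-s})\big]\,ds,
\end{equation}
where
\[
R_s(A)=\sum_{y\in A\cap I}\Big(\E_\eta\big[b_y(\eta_s)\,\eta_s(A\setminus y)\big]
-\E_\eta[b_y(\eta_s)]\,q_s(A\setminus y)\Big).
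\]
For $j=0$ we have $R=0$, so \eqref{eq:v} shows that $v_t\le0$. This is Liggett's
inequality. Applied to the initial configuration $\mathbf 1_A$ and a set of two sites
$y\ne z$, it reads
\begin{equation}\label{eq:lig}
\mathbf P_A(y,z\in A_t)\le\mathbf P_A(y\in A_t)\,\mathbf P_A(z\in A_t).
\end{equation}

Now let $|A|\le k$. Then $\mathbf P_A(y\in A_t)=\sum_{x\in A}p_t(x,y)\lesssim_k\kappa(t)$,
and these probabilities sum over $y$ to $|A|$. Hence \eqref{eq:grad} and \eqref{eq:lig}
give
\[
\mathbf E_AS_s(A_{t-s})\lesssim_k\eps^{-2}\kappa(s)^2\kappa(t-s).
\]
The term $R_s(A)$ is bounded, and it vanishes if $A\cap I=\emptyset$. Suppose that
$A\cap I=\{y\}$ and put $A'=A\setminus y$. Each monomial $\eta(C)$ of $b_y$ has
$C\subset I$ and $|C|\le K$. As $C$ is disjoint from $A'$, this monomial contributes to
$R_s(A)$ a bounded multiple of $v_s(C\cup A')-v_s(C)q_s(A')$. So
$|R_s(A)|\lesssim V_{k+K}(s)$ in this case. By \eqref{eq:lig}, $A_{t-s}$ has two or more
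points in $I$ with probability $O_k(\kappa(t-s)^2)$. Therefore
\[
\mathbf E_A|R_s(A_{t-s})|\lesssim_k\kappa(t-s)\,V_{k+K}(s)+\kappa(t-s)^2 .
\]
Inserting both bounds in \eqref{eq:v} and using \eqref{eq:kappa}, we find
\begin{equation}\label{eq:hier}
V_k(t)\lesssim_k\delta(t)+\int_0^t\frac{V_{k+K}(s)}{\sqrt{t-s}}\,ds .
\end{equation}
Since $V_{k+K}\le1$, this gives $V_k(t)\lesssim_k\delta(t)+\sqrt t$ for every $k$. A
second use of \eqref{eq:hier} gives $V_k(t)\lesssim_k\delta(t)+t$. Finally,
$t\le\delta(t)$ because $t\le\eps^{2/3}$.
\end{proof}

\subsection{The Boltzmann--Gibbs principle}

Let $(\F_s)$ be the filtration of the process, with $\F_s$ trivial for $s<0$. For a
process $X$ and a lag $\tau>0$, put
\[
\Pi_\tau X_s=\E[X_s\,|\,\F_{s-\tau}].
\]

\begin{lemma}\label{lem:lag}
If $X$ is bounded, measurable and adapted, and $p\in\{2,4\}$, then
\[
\Big\|\int_0^T(X_s-\Pi_\tau X_s)\,ds\Big\|_p^2\lesssim\tau\int_0^T\|X_s\|_p^2\,ds .
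\]
\end{lemma}

\begin{proof}
Set $X_s=0$ for $s>T$ and $D_s=X_s-\Pi_\tau X_s$. The integral equals
$\int_0^\tau\sum_{k\ge0}D_{r+k\tau}\,dr$. For fixed $r$ the summands are martingale
differences, so $\|\sum_kD_{r+k\tau}\|_p^2\lesssim\sum_k\|X_{r+k\tau}\|_p^2$. Now apply
the Minkowski and Cauchy--Schwarz inequalities to the integral in $r$.
\end{proof}

We use two lags, $\tau_1=\eps^{4/3}$ and $\tau_2=\eps^{2/3}$. Both satisfy
$\tau\log N\le\delta(\tau)\lesssim1$. Let $\tau$ be one of them and let $f$ be local at
$x$. The Markov property and Proposition~\ref{prop:fact} give, for $s\ge\tau$,
\begin{equation}\label{eq:cond}
\Pi_\tau f(\eta_s)=\hat f\big(\rho^\eps_s(x)+\Pi_\tau\bar\eta_s(x)\big)+O(\delta(\tau)).
\end{equation}
For $s<\tau$, the operator $\Pi_\tau$ annihilates centred variables. Below we use the
fact that a centred variable $X$ satisfies $\|X\|_p\le2\|X-c\|_p$ for every constant $c$.

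\begin{lemma}\label{lem:conc}
Let $\tau\in\{\tau_1,\tau_2\}$ and $m(t)=\max_x\|\Pi_\tau\bar\eta_t(x)\|_4$. Then
$m(t)^2\lesssim\delta(\tau)$ for all $t\le T$.
\end{lemma}

\begin{proof}
We may assume that $t\ge\tau$. Take $h_s=\eps^{-1/2}p_{t-s}(x,\cdot)$ in
\eqref{eq:dynkin} and condition on $\F_{t-\tau}$. The part of the time integral over
$[t-\tau,t]$ is $O(\sqrt\tau)$, so
\begin{equation}\label{eq:proj}
\Pi_\tau\bar\eta_t(x)=Y^\eps_0(h_0)+M^\eps_{t-\tau}(h)
+\sum_{y\in I}\int_0^{t-\tau}\frac{p_{t-s}(x,y)}\eps\,\bar b_y(s)\,ds+O(\sqrt\tau).
\end{equation}
Since $\frac d{ds}|h_s|^2=\mathcal E(h_s)$, we have
\[
Q_{t-\tau}(h)=\sum_yp_\tau(x,y)^2+\int_0^{t-\tau}\|h_s\|_\infty^2\,ds
\lesssim\kappa(\tau)+\eps\log N\lesssim\delta(\tau).
\]
Also $\eps\|h_s\|_\infty^2\lesssim\kappa(\tau)^2$ for $s\le t-\tau$. By \eqref{eq:L4}, the
first two terms on the right of \eqref{eq:proj} have $L^4$ norm
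$O(\sqrt{\delta(\tau)})$.

By Lemma~\ref{lem:lag} and \eqref{eq:kappa}, replacing $\bar b_y(s)$ by
$\Pi_\tau\bar b_y(s)$ in \eqref{eq:proj} costs $O(\sqrt{\tau\log N})$ in $L^4$. By
\eqref{eq:cond}, $\|\Pi_\tau\bar b_y(s)\|_4\lesssim m(s)+\delta(\tau)$. Hence
\[
m(t)\lesssim\sqrt{\delta(\tau)}+\int_0^t\frac{m(s)}{\sqrt{t-s}}\,ds,
\]
and Gronwall's inequality (Lemma~\ref{lem:gronwall}) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BG}]
Write $w=w^{f,x}$ and let $\tau\in\{\tau_1,\tau_2\}$. Expanding $\hat f$ to second order
in \eqref{eq:cond} gives, for $s\ge\tau$,
\[
\Pi_\tau w_s=\big[\hat f(\rho^\eps_s(x))-\E f(\eta_s)\big]
+O\big((\Pi_\tau\bar\eta_s(x))^2+\delta(\tau)\big).
\]
By Lemma~\ref{lem:conc}, the remainder has $L^2$ norm $O(\delta(\tau))$. The left side is
centred and the bracket is deterministic. Thus the bracket is $O(\delta(\tau))$, which
for $\tau=\tau_2$ is \eqref{eq:mean}. It follows also that
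\[
\|\Pi_\tau w_s\|_2\lesssim\delta(\tau)\qquad(0\le s\le T).
\]
Now decompose
\[
w_s=(w_s-\Pi_{\tau_1}w_s)+(\Pi_{\tau_1}w_s-\Pi_{\tau_2}w_s)+\Pi_{\tau_2}w_s .
\]
Apply Lemma~\ref{lem:lag} to $a(s)w_s$ with lag $\tau_1$, and to $a(s)\Pi_{\tau_1}w_s$
with lag $\tau_2$. Bound the last term by Minkowski's inequality. The result is
\[
\Big\|\int_0^Ta(s)w_s\,ds\Big\|_2\lesssim
\big(\sqrt{\tau_1}+\sqrt{\tau_2}\,\delta(\tau_1)+\delta(\tau_2)\big)
\Big(\int_0^Ta(s)^2ds\Big)^{1/2}.
\]
Each of the three summands is at most $\eps^{2/3}\log N$.
\end{proof}

\begin{corollary}\label{cor:hydro}
For each $t\le T$, $\max_x|\rho^\eps_t(x)-\rho(\eps x,t)|\to0$ as $\eps\to0$.
\end{corollary}

\begin{proof}
Let $e(t)$ be the upper limit of this maximum, and compare \eqref{eq:duhamel} with
\eqref{eq:mild}. For $t>0$ the initial terms agree in the limit, by the local limit
theorem \eqref{eq:llt}. The integrands are $O((t-s)^{-1/2})$. By \eqref{eq:llt}, and by
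\eqref{eq:mean} for $B_\pm$, their difference is asymptotically
$O((t-s)^{-1/2}e(s))$ for each $s\in(0,t)$, uniformly in $x$. Fatou's lemma gives
$e(t)\lesssim\int_0^t(t-s)^{-1/2}e(s)\,ds$, so $e=0$ by Lemma~\ref{lem:gronwall}.
\end{proof}

\subsection{Estimation of the degree-one terms}\label{sec:linear}

\begin{lemma}\label{lem:linear}
Let $t\le T$, let $H:\Lambda_N\to\mathbb R$, and let $f$ be local at $x$. Let
$a:[0,T]\to[-1,1]$ be measurable, and put $\theta=\int_0^T|a(s)|\,ds$. Then
\[
\|Y^\eps_t(H)\|_2\lesssim\|H\|_\infty,\qquad
\Big\|\frac1{\sqrt\eps}\int_0^ta(s)\bar f(s)\,ds\Big\|_2^2\lesssim\theta^{6/5}.
\]
\end{lemma}

\begin{proof}
Put $\beta_s(y)=\hat b_y'(\rho^\eps_s(y))$, which is bounded and vanishes outside $I$.
Let $h$ solve the linear system of ordinary differential equations
\[
\partial_sh_s+\tfrac12\Delta_\eps h_s+\eps^{-1}\beta_sh_s+\eps^{-1}a(s)\mathbf 1_{\{x\}}=0,
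\qquad h_t=H .
\]
For this choice, \eqref{eq:dynkin} reads
\begin{equation}\label{eq:rep}
Y^\eps_t(H)+\frac1{\sqrt\eps}\int_0^ta(s)\bar\eta_s(x)\,ds
=Y^\eps_0(h_0)+M^\eps_t(h)+\sum_{y\in I}\frac1{\sqrt\eps}\int_0^th_s(y)\,w^{b_y,y}_s\,ds .
\end{equation}
By \eqref{eq:L2} and \eqref{eq:BG}, the squared $L^2$ norm of the right side is
$O(Q_t(h))$. Let $k(s)=\|h_s\|_\infty$. The energy identity
\[
\frac d{ds}|h_s|^2=\mathcal E(h_s)-2\sum_{y\in I}\beta_s(y)h_s(y)^2-2a(s)h_s(x)
\]
shows that
\[
Q_t(h)\lesssim\|H\|_\infty^2+\int_0^tk(s)\big(k(s)+|a(s)|\big)\,ds .
\]
Duhamel's formula and \eqref{eq:kernel} give
\[
k(s)\lesssim\|H\|_\infty+g(s)+\int_s^t\frac{k(r)}{\sqrt{r-s}}\,dr,\qquad
g(s):=\int_s^t\frac{|a(r)|}{\sqrt{r-s}}\,dr .
\]
Here $\sup g\le2\sqrt\theta$ and $\int_0^tg\lesssim\theta$. We apply
Lemma~\ref{lem:gronwall} backwards in time.

For $a=0$ we get $\sup k\lesssim\|H\|_\infty$, which proves the first claim. For $H=0$ we
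get $\sup k\lesssim\sqrt\theta$ and $\int_0^tk\lesssim\theta$, so
$Q_t(h)\lesssim\theta^{3/2}$. This proves the second claim for $f=\eta(x)$.

For general $f$, write $\bar f(s)=\hat f'(\rho^\eps_s(x))\bar\eta_s(x)+w^{f,x}_s$. The
first term has just been treated. For the second, \eqref{eq:BG} and the boundedness of
$w$ give
\[
\Big\|\frac1{\sqrt\eps}\int_0^ta(s)w^{f,x}_s\,ds\Big\|_2^2
\lesssim\min\{\eps^{1/4}\theta,\ \eps^{-1}\theta^2\}
\le(\eps^{1/4}\theta)^{4/5}(\eps^{-1}\theta^2)^{1/5}=\theta^{6/5}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:incr}
For $H\in\mathbb S$, the process $Z^\eps_t(H)=Y^\eps_t(H)-Y^\eps_0(H)-M^\eps_t(H)$
satisfies
\begin{equation}\label{eq:incr}
\|Z^\eps_t(H)-Z^\eps_s(H)\|_2^2\lesssim_H|t-s|^{6/5}.
\end{equation}
If $G$ is continuous on $[0,t]\times[-1,1]$, the maps $s\mapsto Y^\eps_s(G_s)$, indexed by
$\eps$, are equicontinuous from $[0,t]$ to $L^2$.
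\end{corollary}

\begin{proof}
For \eqref{eq:incr}, apply Lemma~\ref{lem:linear} to each term of \eqref{eq:dynkin2}.
Together with \eqref{eq:bracket}, this gives
$\|Y^\eps_t(H)-Y^\eps_s(H)\|_2^2\lesssim_H|t-s|$. Equicontinuity follows from the first
bound in Lemma~\ref{lem:linear} and the density of $\mathbb S$ in $C([-1,1])$.
\end{proof}

\subsection{Closure of the martingale and identification of the limit}

\begin{lemma}\label{lem:closure}
If $H\in C^1([t_0,t_1],\mathbb S)$ and $H_s\in\mathbb D_s$ for $t_0<s<t_1$, then
\[
\lim_{\eps\to0}\big\|\mathcal M_{t_0,t_1}(H,Y^\eps)-M^\eps_{t_1}(H)+M^\eps_{t_0}(H)\big\|_2=0 .
\]
\end{lemma}

\begin{proof}
The boundary condition says that
$\pm\frac12\partial_uH_s(\pm1)=\hat B_\pm'(\rho(\pm1,s))H_s(\pm1)$. So the integrand in
\eqref{eq:dynkin2} equals
\[
H_s(\pm1)\,w^{B_\pm,\pm N}_s+H_s(\pm1)
\big[\hat B_\pm'(\rho^\eps_s(\pm N))-\hat B_\pm'(\rho(\pm1,s))\big]\,\bar\eta_s(\pm N).
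\]
The contribution of the first term is $O_H(\eps^{1/6}\log N)$ in $L^2$, by
\eqref{eq:BG}. The bracket is bounded, and it tends to zero in $L^1(ds)$ by
Corollary~\ref{cor:hydro}. Hence the contribution of the second term vanishes by
Lemma~\ref{lem:linear}.
\end{proof}

We conclude with the help of Lemma~\ref{lem:clt} and Proposition~\ref{prop:tight}.
Their proofs, in the next section, use only Sections \ref{sec:mart}--\ref{sec:linear}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Finite-dimensional distributions.} Let $H\in\mathbb S$, $t\in(0,T]$ and
$H_s=T_{t,s}H$. Since $\widetilde D_+'\le0\le\widetilde D_-'$, equation
\eqref{eq:backward} gives $\frac d{ds}\int H_s^2\,du\ge\int(\partial_uH_s)^2du$. Thus
\begin{equation}\label{eq:finite}
\int_0^t\|T_{t,s}H\|^2_{L^2(\rho_s)}\,ds<\infty .
\end{equation}
For small $\gamma>0$, Lemma~\ref{lem:closure} applies on $[\gamma,t-\gamma]$, where the
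time integral in $\mathcal M$ is zero. Corollary~\ref{cor:incr} controls the two
remaining intervals. We obtain
\[
\lim_{\gamma\to0}\limsup_{\eps\to0}\big\|Y^\eps_t(H)-Y^\eps_0(T_{t,0}H)
-M^\eps_T\big(\mathbf 1_{[\gamma,t-\gamma]}\,T_{t,\cdot}H\big)\big\|_2=0 .
\]
Consequently, any finite sum $\sum_iY^\eps_{t_i}(H^i)$, with $t_i\in[0,T]$ and
$H^i\in\mathbb S$, is approximated in the same sense by
$Y^\eps_0(F)+M^\eps_T(G^\gamma)$, where
\[
F=\sum_iT_{t_i,0}H^i,\qquad
G^\gamma_s=\sum_i\mathbf 1_{\{\gamma\le s\le t_i-\gamma\}}\,T_{t_i,s}H^i .
\]
By Lemma~\ref{lem:clt}, $Y^\eps_0(F)+M^\eps_T(G^\gamma)$ converges in law to a centred
Gaussian variable of variance
\[
\int_{-1}^1\chi(u_0)F^2\,du+\int_0^T\|G^\gamma_s\|^2_{L^2(\rho_s)}\,ds .
\]
Let $\gamma\to0$, using \eqref{eq:finite} and dominated convergence. By the
Cram\'er--Wold theorem, the finite-dimensional distributions of $Y^\eps$ converge to
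centred Gaussian laws with covariance \eqref{eq:cov}. By Proposition~\ref{prop:tight},
$Y^\eps$ converges in $\mathcal D([0,T],\mathbb S')$ to a continuous process $Y$ with
these distributions.

\emph{The martingale problem.} Let $H$ be as in Definition~\ref{def:OU}. By
Corollary~\ref{cor:incr}, the time integral in $\mathcal M_{0,t}(H,Y^\eps)$ is
approximated in $L^2$ by its Riemann sums, uniformly in $\eps$. The corresponding sums
for $Y$ converge almost surely. Together with Lemma~\ref{lem:closure}, this shows that
$(M^\eps_t(H),Y^\eps_t)_{t}$ converges to $(\mathcal M_{0,t}(H,Y),Y_t)_{t}$ in
finite-dimensional distributions.

The variables $M^\eps_t(H)$ are bounded in $L^4$ by \eqref{eq:L4}, and
$\langle M^\eps(H)\rangle_t\to\int_0^t\|H_s\|^2_{L^2(\rho_s)}ds$ in $L^2$ by
Lemma~\ref{lem:clt}. Test the increments over $[s,t]$ of the martingales $M^\eps(H)$ and
$M^\eps(H)^2-\langle M^\eps(H)\rangle$ against a bounded continuous function of finitely
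many variables $Y^\eps_r(G)$ with $r\le s$. By uniform integrability, the resulting
identities pass to the limit. They are the martingale properties required in
Definition~\ref{def:OU}.
\end{proof}

\section{Tightness}

\subsection{The initial field and the martingales}

We use the martingale central limit theorem \cite[Theorem 7.1.4]{EK} in the following
form. Let $M^\eps$ be martingales that start at $0$, with jumps bounded by constants
tending to $0$ and with continuous brackets. Suppose that
$\langle M^\eps\rangle_t\to c(t)$ in probability for each $t$, where $c$ is deterministic
and continuous. Then $M^\eps$ converges in law in $\mathcal D([0,T],\mathbb R)$ to the
continuous centred Gaussian martingale with variance $c(t)$.

\begin{lemma}\label{lem:clt}
Let $F\in C([-1,1])$, and let $s\mapsto G_s\in C^2([-1,1])$ be bounded and measurable.
Then, for each $t\le T$,
\[
\langle M^\eps(G)\rangle_t\longrightarrow c(t):=\int_0^t\|G_s\|^2_{L^2(\rho_s)}\,ds
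\quad\text{in }L^2 .
\]
Moreover, $(Y^\eps_0(F),M^\eps(G))$ converges in law to an independent pair $(\xi,W)$.
Here $\xi$ is centred Gaussian with variance $\int\chi(u_0)F^2du$, and $W$ is the
continuous centred Gaussian martingale with variance $c(t)$.
\end{lemma}

\begin{proof}
The bracket \eqref{eq:bracket} is a combination, of total weight $O(1)$, of time
integrals of local functions with bounded coefficients. By Lemma~\ref{lem:linear}, its
standard deviation is $O_G(\sqrt\eps)$. The Bernoulli means of
$(\eta(x+1)-\eta(x))^2$ and of $\sum_{y\in I_\pm}|b_y|$ are $2\chi$ and
$\frac12\widetilde D_\pm$. So the expectation of the bracket tends to $c(t)$, by
\eqref{eq:mean}, Corollary~\ref{cor:hydro} and dominated convergence. The jumps are
$O_G(\sqrt\eps)$, hence $M^\eps(G)$ converges to $W$. The convergence of $Y^\eps_0(F)$ is
Lindeberg's theorem.

For independence, let $\psi:\mathbb R\to[1,2]$ be continuous, and tilt the probability
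by a density proportional to $\psi(Y^\eps_0(F))$. This density is $\F_0$-measurable and
at most $2$. Therefore $M^\eps(G)$ remains a martingale with the same bracket, which
still converges to $c$, and $M^\eps(G)$ still converges in law to $W$. This means that
\[
\E\big[\psi(Y^\eps_0(F))\,\Phi(M^\eps(G))\big]\to\E\psi(\xi)\,\E\Phi(W)
\]
for every bounded continuous $\Phi$. By linearity, the same holds for every bounded
continuous $\psi$.
\end{proof}

\subsection{The integral terms and the full field}

We recall Mitoma's criterion \cite[Theorems 4.1 and 5.3]{Mi}. If $Y^\eps(H)$ is tight in
$\mathcal D([0,T],\mathbb R)$ for every $H\in\mathbb S$, then $Y^\eps$ is tight in
$\mathcal D([0,T],\mathbb S')$. If its finite-dimensional distributions also converge,
then it converges in law.

\begin{proposition}\label{prop:tight}
The sequence $Y^\eps$ is tight in $\mathcal D([0,T],\mathbb S')$, and its limit points
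have continuous paths.
\end{proposition}

\begin{proof}
Fix $H\in\mathbb S$ and write $Y^\eps_t(H)=Y^\eps_0(H)+M^\eps_t(H)+Z^\eps_t(H)$. By
Lemma~\ref{lem:clt}, the first two terms converge in law to continuous processes. The
third is a time integral, so it is continuous and starts at $0$. It is tight in
$\mathcal C([0,T],\mathbb R)$ by \eqref{eq:incr} and the Kolmogorov--Centsov criterion,
since $6/5>1$. Hence $Y^\eps(H)$ is tight with continuous limit points, and Mitoma's
criterion applies. Taking $H$ in a countable dense subset of $\mathbb S$ shows that a
limit point of $Y^\eps$ has no jumps.
\end{proof}

\appendix
\section{Appendix}

We collect here the standard analytic facts used above.

\subsection{The reflected random walk}\label{ap:kernel}

Let $\phi_k(x)=\cos\frac{\pi k(x+N+1/2)}{2N+1}$ and
$\lambda_k=N^2\big(1-\cos\frac{\pi k}{2N+1}\big)$. Then $\lambda_k\ge2k^2/9$ for
$k\le2N$, and
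\[
p_t(x,y)=\frac1{2N+1}\Big(1+2\sum_{k=1}^{2N}e^{-\lambda_kt}\phi_k(x)\phi_k(y)\Big).
\]
Since $|\phi_k|\le1$ and $|\phi_k(x+1)-\phi_k(x)|\lesssim\eps k$, we get, for $t\le T$,
\[
p_t(x,y)\lesssim\eps/\sqrt t,\qquad |p_t(x+1,y)-p_t(x,y)|\lesssim\eps^2/t .
\]
Both quantities are also at most $1$, which gives the two pointwise bounds in
\eqref{eq:kernel}. Since $\lambda_k\to\pi^2k^2/8$, dominated convergence in the series
gives, for fixed $t>0$,
\begin{equation}\label{eq:llt}
\max_{x,y}\big|\eps^{-1}p_t(x,y)-P_t(\eps x,\eps y)\big|\to0 .
\end{equation}
The reflected walk is obtained by folding the walk on $\mathbb Z$ at the points
$\pm(N+\frac12)$. The kernel $g_t$ of the latter is symmetric and unimodal, so
\[
\sum_z|p_t(x+1,z)-p_t(x,z)|\le\sum_{z\in\mathbb Z}|g_t(z+1)-g_t(z)|
=2g_t(0)\lesssim\kappa(t).
\]

\subsection{Gronwall's inequality}

\begin{lemma}\label{lem:gronwall}
Let $\varphi,g\ge0$ be bounded and measurable on $[0,T]$, and suppose that
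$\varphi(t)\le g(t)+C\int_0^t(t-s)^{-1/2}\varphi(s)\,ds$ for all $t$. Then
$\sup\varphi\le C'\sup g$ and $\int\varphi\le C'\int g$, where $C'=2e^{4\pi C^2T}$.
\end{lemma}

\begin{proof}
Multiply the inequality by $e^{-\lambda t}$ with $\lambda=4\pi C^2$. The kernel
$Ce^{-\lambda r}r^{-1/2}$ has integral $1/2$ on $(0,\infty)$. So the convolution term
can be absorbed on the left, both in the supremum norm and in the $L^1$ norm.
\end{proof}

\subsection{The backward equation}\label{ap:pde}

The mild form of \eqref{eq:backward} is
\[
H_s=P_{t-s}H+\sum_\pm\int_s^tP_{r-s}(\cdot,\pm1)\,\hat B_\pm'(\rho(\pm1,r))\,H_r(\pm1)\,dr .
\]
Since $P_r(u,\pm1)\lesssim r^{-1/2}$, Picard iteration gives a unique continuous solution
on $[0,t]\times[-1,1]$.

Evaluated at $u=\pm1$, this equation and \eqref{eq:mild} become Volterra systems for the
boundary values. Their kernels are smooth up to $r=0$, except for a multiple of
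$r^{-1/2}$. Convolution with $r^{-1/2}$ raises local H\"older regularity by any amount
less than $1/2$. By induction, $\rho(\pm1,\cdot)$ is smooth on $(0,T]$, and then
$s\mapsto H_s(\pm1)$ is smooth on $(0,t)$. Thus $H$ solves the backward heat equation
with Neumann data that are smooth on $(0,t)$. It is therefore smooth on
$(0,t)\times[-1,1]$, by \cite[Chapter IV]{LSU}.

\end{document}
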